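\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Flag-wise positive metrics of nonnegative curvature]
{Flag-wise positive Finsler metrics of nonnegative curvature on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

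\begin{abstract}
A Finsler metric satisfies the (FP) condition if every tangent plane contains a
flag pole for which the flag curvature is positive. In this paper, we settle the
problem of Xu and Deng whether a nonnegatively curved homogeneous Finsler space
with this property must be compact and satisfy the rank inequality. Both answers
are negative. We prove that a connected Lie group with a compact Lie algebra has
a nonnegatively curved left invariant (FP) metric if and only if its center has
dimension at most one, and we extend the construction to a class of coset spaces
containing the Stiefel manifolds. Without the invariance requirement, we find
such metrics on every coset space of a compact connected Lie group with first
Betti number at most one, and on every non-Abelian compact connected Lie group.
\smallskip

\textbf{Mathematics Subject Classification (2020)}: 22E46, 53C30, 53C60.

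\textbf{Key words}: homogeneous Finsler space; flag curvature; (FP) condition;
rank inequality; Killing vector field; Cheeger deformation
\end{abstract}

\maketitle

\section{Introduction}

In \cite{XD2018}, M. Xu and S. Deng introduced a second way of extending positive
sectional curvature to Finsler geometry. The flag curvature $K(x,y,P)$ depends on
a tangent plane $P\subset T_xM$ and on a nonzero pole $y\in P$. Instead of asking
for positivity at all poles, they called a metric {\it flag-wise positively
curved}, or said that it satisfies the {\it {\rm(FP)} condition}, if for each $x$
and each $P$ there is some pole $y\in P$ with $K(x,y,P)>0$. For a Riemannian
metric, this means positive sectional curvature. All manifolds whose curvature we
discuss are connected and of dimension at least two.

By itself, (FP) is a flexible condition \cite{Xu2017}. Its combination with
$K\geq0$ is much closer to $K>0$. A positively curved homogeneous Finsler space
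is compact by the Bonnet--Myers theorem. When it is presented as $G/H$ with $G$
compact, it satisfies the rank inequality $\rk\fg\leq\rk\fh+1$ \cite{XDHH2017}.
These two facts are the starting point of the classification theory in positive
curvature, see \cite{DX2016,Wa1972}. The following problem, which goes back to
\cite{XD2018} and is the subject of \cite{Xu2021}, asks if they survive.

\begin{problem}\label{problem}
Let $(G/H,F)$ be a homogeneous Finsler space which has $K\geq0$ and satisfies
{\rm(FP)}. Must $G/H$ be compact? When $\fg=\mathrm{Lie}(G)$ is a compact Lie
algebra, must we have $\rk\fg\leq\rk\fh+1$?
\end{problem}

Using Killing navigation, Xu and Deng found compact coset spaces which admit
invariant metrics with $K\geq0$ and (FP) \cite{XD2018}. Later, Xu answered both
questions affirmatively for geodesic orbit metrics. He also showed that an even
dimensional space with such a metric admits a positively curved homogeneous
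metric \cite{Xu2021}.

Our first theorem shows that all three conclusions fail in general. We write
$\fc(\fg)$ for the center of $\fg$.

\begin{theorem}\label{thm-group}
Let $G$ be a connected Lie group with a compact Lie algebra $\fg$. Then the
following statements are equivalent:
\begin{enumerate}
\item $G$ admits a reversible left invariant Finsler metric with $K\geq0$ and
{\rm(FP)};
\item $G$ admits a left invariant Finsler metric with {\rm(FP)};
\item $\dim\fc(\fg)\leq1$.
\end{enumerate}
The metric in {\rm(1)} can be chosen arbitrarily $C^\infty$-close to any given
bi-invariant Riemannian metric.
\end{theorem}

The implication from (3) to (2) was proved in \cite{Xu2017}, after the rank two
case in \cite{XD2018}. The new point is the sign of the curvature at all the
other flags. Applying Theorem \ref{thm-group} to $SU(2)\times\RR$ and to $SU(n)$,
we solve Problem \ref{problem}.

\begin{corollary}
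There are noncompact homogeneous Finsler spaces with $K\geq0$ and {\rm(FP)}.
There are also compact simply connected ones for which $\rk\fg-\rk\fh$ is any
prescribed positive integer.
\end{corollary}

The construction is not limited to groups. Let $H$ be a closed subgroup of $G$,
and $\fm$ the orthogonal complement of $\fh$ for a bi-invariant inner product.
Put
\begin{equation}\label{def-l}
\fl=\{B\in\fm\mid \Ad(h)B=B\ \text{for all }h\in H\},\qquad
\fc_\fm(\fl)=\{X\in\fm\mid[X,\fl]=0\}.
\end{equation}
By an {\it Abelian plane} we mean a two-dimensional Abelian subalgebra of $\fg$.

\begin{theorem}\label{thm-coset}
Let $G$ be a connected Lie group with a compact Lie algebra, and $H$ a closed
subgroup. If $\fc_\fm(\fl)$ contains no Abelian plane, then $G/H$ admits a
$G$-invariant Finsler metric with $K\geq0$ and {\rm(FP)}. When
$\fc_\fm(\fl)\subset\fl$, this condition is also necessary.
\end{theorem}

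If the metric is not required to be invariant, then many more manifolds appear.

\begin{theorem}\label{thm-all}
Let $G$ be a connected Lie group with a compact Lie algebra. Each of the
following manifolds admits a complete reversible Finsler metric with $K\geq0$
and {\rm(FP)}:
\begin{enumerate}
\item any coset space $G/H$ with $\dim(\fm\cap\fc(\fg))\leq1$, in particular any
$G/H$ with $G$ compact and $b_1(G/H)\leq1$;
\item the group $G$ itself, if it is not Abelian.
\end{enumerate}
\end{theorem}

Metrics with $K\geq0$ and (FP) on $S^2\times S^3$ and $S^6\times S^7$ were found
in \cite{XD2018}. For a compact simply connected coset space and its product with
a circle, (FP) metrics were found in \cite{Xu2017}, without the conclusion
$K\geq0$.

Our metrics are small perturbations of normal homogeneous ones, and they combine
three known ideas. We use different Killing vector fields in different regions of
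directions, as Xu did in \cite{Xu2017}. We perturb the Hamiltonian by first
integrals supported in invariant cones, as Katok did in \cite{Ka1973}. Inside
each region, we use a deformation in the style of Cheeger \cite{Ch1973}. The main
observation is that a cutoff which is the square of an $\Ad(G)$-invariant
function can be absorbed into a locally defined bi-invariant Finsler metric on
$G\times\RR^2$. So the curvature stays nonnegative even where one deformation is
switched off and the next is switched on.

Section 2 contains the curvature formulas we need and an obstruction to (FP). In
Section 3, we construct the metrics and prove Theorem \ref{thm-group} and Theorem
\ref{thm-coset}. Section 4 gives examples and the proof of Theorem \ref{thm-all}.

\section{Preliminaries in Finsler geometry and Lie theory}

\subsection{Flag curvature and submersions}
We refer to \cite{BCS2000,Sh2001} for the basic notions, and work on the
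cotangent bundle. An {\it energy} on $M$ is a smooth function $E$ on an open
conic subset of $T^*M\setminus0$, which is positively homogeneous of degree two
and has positive definite fibre Hessian $D^2E$. Near each covector $\xi$ in its
domain, the Legendre transformation turns $E$ into $\frac12F^2$, where $F$ is a
Finsler metric defined on a conic neighborhood of $y=DE(\xi)$. Energies defined
on all of $T^*M\setminus0$ correspond to Finsler metrics in the usual sense.

The fundamental tensor $g_y$ is the inverse of $D^2E(\xi)$. Denote by $R_y$ the
Riemann curvature, which depends only on the geodesic spray near $y$. For a
second covector $\eta$ at the same point, define
$$
\KK^E(\xi,\eta)=g_y(R_yu,u),\qquad y=DE(\xi),\quad u=D^2E(\xi)\eta .
$$
When $y$ and $u$ span a plane $P$, this is a positive multiple of $K(x,y,P)$.

The next lemma is due to \'Alvarez Paiva and Dur\'an \cite{AD2001}. We include a
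proof, because we need it for energies which are not defined in all directions.

\begin{lemma}\label{lem-submersion}
Let $\pi:N\to M$ be a submersion, and $\widehat E$, $E$ energies on $N$, $M$.
Assume that for every $z\in N$ and every $\xi\in T^*_{\pi(z)}M$ in the domain of
$E$, the covector $\pi^*\xi\in T_z^*N$ is in the domain of $\widehat E$ and
$\widehat E(\pi^*\xi)=E(\xi)$. Then
$$\KK^E(\xi,\eta)\geq\KK^{\widehat E}(\pi^*\xi,\pi^*\eta).$$
\end{lemma}

\begin{proof}
By the method of characteristics, there is a function $\sigma$ near $x=\pi(z)$
such that $d\sigma_x=\xi$ and $E(d\sigma)$ is constant. Then
$\widehat E(d(\sigma\circ\pi))$ is constant too. So the integral curves of
$Y=DE(d\sigma)$ and of $\widehat Y=D\widehat E(d(\sigma\circ\pi))$ are geodesics.
For such a geodesic field, $R_Y$ equals the Jacobi operator of the Riemannian
metric $g_Y$ in the direction $Y$ (see Section 6.2 in \cite{Sh2001}). This is a
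local identity, involving the Finsler metric only near the values of $Y$. It
holds for $\widehat Y$ as well.

Differentiating $\widehat E\circ\pi^*=E$ twice along the fibres, we see that
$\pi^*$ is isometric for the duals of $g_Y$ and $\widehat g_{\widehat Y}$. So
$\pi$ is a Riemannian submersion for these metrics, and the horizontal lift of
$D^2E(\xi)\eta$ is $D^2\widehat E(\pi^*\xi)\pi^*\eta$. The inequality now follows
from O'Neill's formula \cite{ON1966}.
\end{proof}

\subsection{Bi-invariant energies}
From now on, $G$ is a connected Lie group with a compact Lie algebra. Then
$\Ad(G)$ is compact. We fix an $\Ad(G)$-invariant inner product
$\langle\cdot,\cdot\rangle$ with norm $|\cdot|$, and identify $TG$ and $T^*G$
with $G\times\fg$ by left translations. The following is a cotangent form of the
known curvature formula for bi-invariant Finsler metrics (compare
\cite{XD2017}).

\begin{lemma}\label{lem-biinvariant}
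Let $E(g,p)=E(p)$ be an energy on $G$, given by an $\Ad(G)$-invariant function on
an $\Ad(G)$-invariant open cone in $\fg$. Regard $S=D^2E(p)$ as a positive
symmetric operator on $\fg$. Then
$$\KK^E(p,q)=\tfrac14\langle S^3[p,q],[p,q]\rangle .$$
\end{lemma}

\begin{proof}
Put $Y=\nabla E(p)$. The invariance of $E$ and the equivariance of $\nabla E$
give
$$[p,Y]=0,\qquad S[X,p]=[X,Y]\quad\text{for all }X\in\fg .$$
By the first identity, Hamilton's equations reduce to $\dot g=gY$, $\dot p=0$. So
the geodesics are the curves $g\exp(tY)$, as for the bi-invariant Riemannian
metric, and therefore $R_Y=-\frac14\ad(Y)^2$.

Since $\Ad(\exp tY)$ fixes $p$, the operator $\ad(Y)$ commutes with $S$. Thus it
is skew for $g_Y=\langle S^{-1}\cdot,\cdot\rangle$. For $U=Sq$, we get
$\KK^E(p,q)=\frac14g_Y([Y,U],[Y,U])$. Finally, $[Y,U]=S[Y,q]=S^2[p,q]$.
\end{proof}

\subsection{Killing vector fields on a coset space}\label{sub-coset}
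Let $M=G/H$, with $\fm$ and $\fl$ as in \eqref{def-l}. The subspace $\fl$ is a
subalgebra: the bracket of $B,B'\in\fl$ is fixed by $\Ad(H)$, and
$\langle[B,B'],X\rangle=\langle B',[X,B]\rangle=0$ for $X\in\fh$.

Translation by $g$ identifies both $T_{gH}M$ and $T_{gH}^*M$ with $\fm$. We write
covectors as $(g,p)$ with $p\in\fm$, where $(g,p)$ is identified with
$(gh,\Ad(h^{-1})p)$ for $h\in H$. The normal homogeneous Riemannian metric has
the energy $\frac12|p|^2$.

Any pair $(A,B)\in\fg\times\fl$ defines an isometric action of $\RR^2$ for this
metric,
\begin{equation}\label{action}
\phi_s(gH)=\exp(s_1A)\,g\exp(s_2B)H .
\end{equation}
The momenta of its two Killing vector fields are
\begin{equation}\label{momenta}
\mu(g,p)=\langle\Ad(g^{-1})A,p\rangle,\qquad \nu(g,p)=\langle B,p\rangle .
\end{equation}
They are bounded by a constant multiple of $|p|$, even when $M$ is noncompact.
The cotangent lift of $\phi_s$ is
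$$(g,p)\mapsto\bigl(\exp(s_1A)\,g\exp(s_2B),\ \Ad(\exp(-s_2B))p\bigr).$$
It preserves $\mu$, $\nu$ and every $\Ad(G)$-invariant function of $p$.

\begin{lemma}\label{lem-obstruction}
If $\dim\fc(\fl)\geq2$, then no $G$-invariant Finsler metric on $G/H$ satisfies
{\rm(FP)}.
\end{lemma}

\begin{proof}
Take a plane $P\subset\fc(\fl)$ and $0\neq y\in P$. The Legendre transformation
at $eH$ is $\Ad(H)$-equivariant, so $p=g_y(y,\cdot)$ belongs to $\fl$. Hence
$$g_y(y,[y,X]_\fm)=\langle[p,y],X\rangle=0\quad\text{for all }X\in\fg .$$
This is the criterion for $\exp(ty)H$ to be a geodesic \cite{La2007}. So for any
$u\in P$, both $\exp(su)\exp(ty)H$ and $\exp(t(y+su))H$ are geodesic variations.
Their variation fields have the form $J(t)$ and $tJ(t)$, with $J(0)=u$. Comparing
the two Jacobi equations, we find that $J$ is parallel, and then that $R_yu=0$.
Thus the flag curvature of $P$ vanishes at every pole.
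\end{proof}

\section{Proof of Theorem \ref{thm-group} and Theorem \ref{thm-coset}}

\subsection{Two lemmas for choosing the cutoff functions}
The first lemma provides an invariant function which varies by a definite amount
on each Abelian plane.

\begin{lemma}\label{lem-f}
There are $\delta>0$ and a real analytic function $f$ on $\fg\setminus\{0\}$,
which is even, $\Ad(G)$-invariant and homogeneous of degree zero, such that
$f(P\setminus\{0\})$ is an interval of length greater than $\delta$ for every
Abelian plane $P$.
\end{lemma}

\begin{proof}
Take a faithful representation $\rho:\fg\to\mathfrak u(d)$, and put
$f_\infty(p)=\|\rho(p)\|/|p|$, where $\|\cdot\|$ is the operator norm. On an
Abelian plane, $\rho$ can be diagonalized, so the unit ball of $\|\rho(\cdot)\|$
is a polygon and $f_\infty$ is not constant. The set of Abelian planes is
compact. So for some $\delta>0$, the oscillation of $f_\infty$ on each of them is
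at least $2\delta$. The functions
$$f_N(p)=|p|^{-1}\Bigl(\operatorname{tr}\bigl(\sqrt{-1}\,\rho(p)\bigr)^{2N}\Bigr)^{1/2N}$$
are analytic, even and invariant, and satisfy
$f_\infty\leq f_N\leq d^{1/2N}f_\infty$. We take $f=f_N$ with $N$ large.
\end{proof}

The second lemma will exclude accidental cancellations between a cutoff function
and its derivatives.

\begin{lemma}\label{lem-analytic}
Let $\psi$ be a smooth function on an open interval, which is not real analytic
on any open subinterval. Assume
$$C_2\psi''+C_1\psi'+C_0\psi+C_3\psi^2=\mathrm{const},$$
where the $C_i$ are real analytic $\fg$-valued functions. Then all the $C_i$
vanish identically.
\end{lemma}

\begin{proof}
Taking components, we may assume that the $C_i$ are scalar. If $C_2$ or $C_1$ is
not identically zero, then on some subinterval $\psi$ solves an analytic
differential equation in normal form, so it is analytic there. Thus $C_2=C_1=0$.
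If $C_3\not\equiv0$, then $(\psi+C_0/(2C_3))^2$ is analytic on a subinterval. It
is either identically zero, or positive on a smaller interval. In both cases
$\psi$ is analytic somewhere, so $C_3=0$. Now $C_0\psi$ is constant, which forces
$C_0=0$.
\end{proof}

Given an integer $r\geq1$, we fix smooth, $\delta$-periodic functions
$\chi_1,\dots,\chi_r$ on $\RR$, none identically zero, with pairwise disjoint
supports, such that
$$\psi_j=\chi_j^2$$
is nowhere analytic on $\{\chi_j\neq0\}$. To get them, take bump functions with
disjoint supports in $(0,\delta)$ which are analytic where they are nonzero.
Multiply them by a positive, smooth, nowhere analytic function, and extend
periodically.

\subsection{A deformation with nonnegative curvature}
Choose pairs $(A_j,B_j)\in\fg\times\fl$ for $1\leq j\leq r$, and a number
$\kappa\in\{0,1\}$. Let $\mu_j,\nu_j$ be the momenta \eqref{momenta} of the
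$j$-th pair. On $T^*M\setminus0$, define
\begin{equation}\label{energy}
E_\eps=\tfrac12|p|^2+\eps\Phi,\qquad
\Phi(g,p)=\sum_{j=1}^r\psi_j(f(p))\,h_j(g,p),\qquad
h_j=\mu_j^2+\nu_j^2+\kappa\nu_j|p| .
\end{equation}

The function $\Phi$ is homogeneous of degree two in $p$, and depends on $g$ only
through the compact group $\Ad(G)$. So for small $\eps>0$, $E_\eps$ is the energy
of a Finsler metric $F_\eps$ on $M$. This metric is uniformly equivalent to the
normal homogeneous one, hence complete, and converges to it in $C^\infty$ as
$\eps\to0$. It is reversible if $\kappa=0$, and $G$-invariant if all $A_j=0$.

\begin{lemma}\label{lem-curvature}
For all sufficiently small $\eps>0$, we have
$$\KK^{E_\eps}\bigl((g,p),(g,q)\bigr)\geq\tfrac1{32}\,\bigl|[p,q]\bigr|^2$$
for all $g\in G$ and $p,q\in\fm$ with $p\neq0$. In particular, $F_\eps$ has
$K\geq0$.
\end{lemma}

\begin{proof}
Fix $j$ and write $\chi=\chi_j\circ f$. We first work on the open cone
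$U_j=\{(g,p)\mid\chi(p)\neq0\}$, where only the $j$-th summand of $\Phi$ is
present. Choose $L>|A_j|+|B_j|$. On the cone
$$\Omega=\{(p,m)\in\fg\oplus\RR^2\mid p\neq0,\ \chi(p)\neq0,\ |m|<L|p|\},$$
consider the function
$$\widehat E(p,m)=\tfrac12|p|^2+\eps\chi(p)^2\bigl(|m|^2+\kappa m_2|p|\bigr).$$
Both $\Omega$ and $\widehat E$ are invariant under the adjoint action of
$\widehat G=G\times\RR^2$.
\smallskip

{\bf Claim 1:} For small $\eps$, the Hessian $S$ of $\widehat E$ satisfies
\begin{equation}\label{hessian}
\langle S(q,n),(q,n)\rangle\geq\tfrac12|q|^2+\eps\chi^2|n|^2
\end{equation}
everywhere on $\Omega$. So $\widehat E$ is a bi-invariant energy on $\widehat G$.

By homogeneity we may take $|p|=1$. The second derivative of
$\chi^2(|m|^2+\kappa m_2|p|)$ in the direction $(q,n)$ has three parts. The part
quadratic in $n$ is $2\chi^2|n|^2$. The mixed part contains at most one
derivative of $\chi^2$, so each of its terms has a factor $\chi$, and it is
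bounded in absolute value by $c_1|\chi||n||q|$. The part quadratic in $q$ is
bounded in absolute value by $c_1|q|^2$. Here $c_1$ is uniform on the compact set
$\{|p|=1,\ |m|\leq L\}$. So the sum is at least $\chi^2|n|^2-c_2|q|^2$, where
$c_2=c_1+c_1^2/4$. This proves Claim 1 for $\eps c_2\leq\frac12$.
\smallskip

{\bf Claim 2:} Let $\phi_s$ be the action \eqref{action} of $(A_j,B_j)$. The
submersion $\pi:\widehat G\to M$, $\pi(g,s)=\phi_s(gH)$, satisfies
$\pi^*\xi\in\Omega$ and $\widehat E(\pi^*\xi)=E_\eps(\xi)$ for all $\xi\in U_j$.

A covector $\xi$ at $\pi(g,s)$ is the image of some $(g,p)$ under the cotangent
lift of $\phi_s$. In the left trivialization of $T^*\widehat G$, we then have
$$\pi^*\xi=\bigl(p,\mu_j(g,p),\nu_j(g,p)\bigr).$$
By Section \ref{sub-coset}, each of the functions $|p|$, $\chi$, $\mu_j$, $\nu_j$
takes the same value at $\xi$ as at $(g,p)$. Claim 2 follows.
\smallskip

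Now apply Lemma \ref{lem-submersion} and Lemma \ref{lem-biinvariant} at the point
$(g,0)$. The bracket of the two pulled back covectors is $v=([p,q],0)$, so
$\KK^{E_\eps}\geq\frac14\langle S^3v,v\rangle$. By \eqref{hessian},
$\langle Sv,v\rangle\geq\frac12|v|^2$. Since $S$ is positive, Jensen's inequality
gives $\langle S^3v,v\rangle\geq\frac18|v|^2$. This proves the lemma on $U_j$.

Let $U_0$ be the interior of the complement of $U_1\cup\dots\cup U_r$. There
$E_\eps=\frac12|p|^2$, and the same two lemmas, applied to $G\to G/H$, give
$\KK^{E_\eps}\geq\frac14|[p,q]|^2$. The union $U_0\cup\dots\cup U_r$ is dense in
$T^*M\setminus0$, so the inequality holds everywhere by continuity.
\end{proof}

\subsection{Planes which remain flat at all poles}\label{sub-flat}
Suppose that $F_{\eps_k}$ fails (FP) for some sequence $\eps_k\to0$. By Lemma
\ref{lem-curvature}, there are $g_k\in G$ and orthonormal pairs $a_k,b_k\in\fm$,
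such that the plane they span at $g_kH$ has zero flag curvature at every pole.
After passing to a subsequence,
$$a_k\to a,\qquad b_k\to b,\qquad \Ad(g_k)\to\Ad(g)\quad\text{for some }g\in G .$$
Let $w_j$ be the $\fm$-component of $\Ad(g^{-1})A_j$, and define the quadratic
map
$$Q:\fm\to\fg,\qquad Q(w)=\langle w,a\rangle[w,b]-\langle w,b\rangle[w,a].$$

\begin{lemma}\label{lem-flat}
In this situation $[a,b]=0$, and for every $j$,
$$\kappa[B_j,a]=\kappa[B_j,b]=0,\qquad Q(w_j)+Q(B_j)=0 .$$
Moreover, if $Q$ vanishes on all of $\fm$, then $a,b\in\fc(\fg)$.
\end{lemma}

\begin{proof}
Put $y_k(t)=\cos t\,a_k+\sin t\,b_k$ and $y(t)=\cos t\,a+\sin t\,b$. A dot
denotes $d/dt$, and $\nabla$ the gradient in the variable $p\in\fm$. The covector
$p_k(t)$ dual to $y_k(t)$ is determined by
$$p_k+\eps_k\nabla\Phi(g_k,p_k)=y_k .$$
Differentiation gives $D^2E_{\eps_k}(p_k)\dot p_k=\dot y_k$. So our assumption
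means $\KK^{E_{\e_k}}(p_k,\dot p_k)=0$, and Lemma \ref{lem-curvature} implies
\begin{equation}\label{commute}
[p_k(t),\dot p_k(t)]=0\quad\text{for all }t .
\end{equation}
The derivatives of $\Phi$ are uniformly bounded near the unit sphere. Hence
\begin{equation}\label{expansion}
p_k=y_k-\eps_kZ_k+O(\eps_k^2),\qquad Z_k(t)=\nabla\Phi(g_k,y_k(t)),
\end{equation}
in the $C^1$ norm with respect to $t$, and $Z_k$ converges in $C^1$ to
$Z(t)=\nabla\Phi(g,y(t))$. Substituting into \eqref{commute}, we obtain
$$[a_k,b_k]=\eps_k\bigl([Z_k,\dot y_k]+[y_k,\dot Z_k]\bigr)+O(\eps_k^2).$$
So $[a,b]=0$. Since the left side does not depend on $t$, we also get
\begin{equation}\label{first-order}
[Z,\dot y]+[y,\dot Z]=\mathrm{const}.
\end{equation}

Fix $j$. By Lemma \ref{lem-f}, the range of the analytic function
$\tau(t)=f(y(t))$ contains a full period of $\chi_j$. So there is an open
interval $I_j$ on which $\chi_j(\tau)\neq0$ and $\dot\tau\neq0$. On $I_j$,
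\begin{equation}\label{Z}
Z=\psi_j(\tau)\,v+\psi_j'(\tau)\,h_j(g,y)\nabla f(y),\qquad
v(t)=\nabla h_j(g,y(t)).
\end{equation}
In the analytic coordinate $\tau$, equation \eqref{first-order} is a linear
relation among $\psi_j''$, $\psi_j'$ and $\psi_j$ with analytic coefficients. By
Lemma \ref{lem-analytic}, the coefficient of $\psi_j$ vanishes, i.e.
$[v,\dot y]+[y,\dot v]=0$. By analyticity, this holds for all $t$. We have
$$v=2\langle w_j,y\rangle w_j+2\langle B_j,y\rangle B_j
+\kappa B_j+\kappa\langle B_j,y\rangle y .$$
The last term contributes nothing, because $[y,\dot y]=0$. For any $w$, we have
$\langle w,y\rangle\dot y-\langle w,\dot y\rangle y
=\langle w,a\rangle b-\langle w,b\rangle a$. So we arrive at
$$2Q(w_j)+2Q(B_j)+\kappa[B_j,\dot y(t)]=0\quad\text{for all }t .$$
Comparing $t$ with $t+\pi$ gives the required identities.

Finally, assume $Q=0$. Polarizing $Q$ at the pairs $(a,w)$ and $(b,w)$, and using
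$[a,b]=0$, we get $[w,b]=[w,a]=0$ for all $w\in\fm$. For $X\in\fh$, the vector
$[X,a]\in\fm$ then satisfies $\langle[X,a],w\rangle=\langle X,[a,w]\rangle=0$ for
all $w\in\fm$, so it vanishes. Thus $a$ is central, and so is $b$.
\end{proof}

For a basis $\{e_i\}$ of $\fg$, let $\mathcal B$ be the finite set of all the
vectors $e_i$ and $e_i+e_l$ with $i<l$. A quadratic map on $\fg$ which vanishes
on $\mathcal B$ is zero.

\subsection{Proof of Theorem \ref{thm-group}}
Here $H=\{e\}$ and $\fl=\fm=\fg$. Clearly (1) implies (2), and (2) implies (3) by
Lemma \ref{lem-obstruction}.

Assume (3). In \eqref{energy}, take $\kappa=0$ and the pairs $(0,B)$ with
$B\in\mathcal B$. For small $\eps$, the metric $F_\eps$ is reversible and left
invariant, and has $K\geq0$ by Lemma \ref{lem-curvature}. If (FP) failed along a
sequence $\eps_k\to0$, then Lemma \ref{lem-flat} would give $Q=0$, and hence two
orthonormal central vectors. This contradicts (3). So $F_\eps$ satisfies (FP) for
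all small $\eps>0$, which proves (1) and the approximation statement. \qed

\subsection{Proof of Theorem \ref{thm-coset}}
Take $\kappa=1$ and the pairs $(0,B)$, where $B$ runs over a finite nonempty set
spanning $\fl$. For small $\eps$, the metric $F_\eps$ is $G$-invariant and has
$K\geq0$. If (FP) failed along a sequence $\eps_k\to0$, then by Lemma
\ref{lem-flat} the vectors $a,b$ would span an Abelian plane in $\fc_\fm(\fl)$.
This proves the first statement.

When $\fc_\fm(\fl)\subset\fl$, we have $\fc_\fm(\fl)=\fc(\fl)$, and the necessity
follows from Lemma \ref{lem-obstruction}. \qed

\section{Applications of the construction}

\subsection{Coset spaces violating the rank inequality}

\begin{corollary}
The Stiefel manifolds $SO(n)/SO(n-k)$ with $2\leq k\leq n-2$, and $U(n)/U(n-k)$
and $Sp(n)/Sp(n-k)$ with $1\leq k<n$, admit invariant Finsler metrics with
$K\geq0$ and {\rm(FP)}. So does the product of any one of them with finitely many
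quaternionic Stiefel manifolds and compact connected semisimple Lie groups.
\end{corollary}

\begin{proof}
In the three cases, $\fl$ is $\mathfrak{so}(k)$, $\mathfrak u(k)$ and
$\mathfrak{sp}(k)$ respectively. Its orthogonal complement in $\fm$ is a sum of
copies of the standard representation. So $\fc_\fm(\fl)=\fc(\fl)$. This space has
dimension at most one, and vanishes in the quaternionic case. It also vanishes
for a semisimple group. For a product, $\fc_\fm(\fl)$ is the direct sum of the
corresponding spaces of the factors. So Theorem \ref{thm-coset} applies.
\end{proof}

In the complex and quaternionic cases, $\rk\fg-\rk\fh=k$. For $k\geq2$, these
coset spaces have no invariant metric with $K>0$ by \cite{XDHH2017}, and the
metrics above cannot be geodesic orbit metrics by \cite{Xu2021}.

\subsection{Proof of Theorem \ref{thm-all}}
In both parts we take $\kappa=0$. So for small $\eps$, the metric $F_\eps$ is
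complete, reversible and nonnegatively curved. We assume that (FP) fails along a
sequence $\eps_k\to0$, keep the notation of Section \ref{sub-flat}, and look for
a contradiction.
\smallskip

For (1), use the pairs $(A,0)$ with $A\in\mathcal B$. By Lemma \ref{lem-flat},
the quadratic map $A\mapsto Q\bigl((\Ad(g^{-1})A)_\fm\bigr)$ vanishes on
$\mathcal B$, hence on $\fg$. So $Q=0$ on $\fm$, and $a,b\in\fm\cap\fc(\fg)$,
contrary to the assumption.

When $G$ is compact, $H^1(G/H;\RR)$ is the space of closed invariant one-forms.
These correspond to the vectors in $\fm$ orthogonal to $[\fg,\fg]$. Thus
$b_1(G/H)=\dim(\fm\cap\fc(\fg))$, and (1) is proved.
\smallskip

For (2), let $H=\{e\}$ and write $\fg=\fs\oplus\fc(\fg)$, where
$\fs=[\fg,\fg]\neq0$. We use the pairs $(0,B)$ with $B\in\mathcal B$, together
with all pairs
\begin{equation}\label{mixed}
(X_1+z_1,\ X_2+z_2),
\end{equation}
where $X_1,X_2$ run over a basis of $\fs$ and $z_1,z_2$ run over a basis of
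$\fc(\fg)$. By Lemma \ref{lem-flat}, the pairs of the first kind force
$a,b\in\fc(\fg)$. A central plane is not detected by \eqref{first-order}, so we
need the next term of the expansion.

Denote $\fs$-components by a superscript, and put
$\sigma_k=|a_k^\fs|+|b_k^\fs|+\eps_k$. Passing to a further subsequence, we have
$$y_k^\fs/\sigma_k\to x(t)=\cos t\,a_0+\sin t\,b_0,\qquad
\eps_k/\sigma_k\to\beta ,$$
where $a_0,b_0\in\fs$ and
\begin{equation}\label{normalization}
|a_0|+|b_0|+\beta=1 .
\end{equation}
Brackets involve only $\fs$-components, and $y_k^\fs-\eps_kZ_k^\fs=O(\sigma_k)$
in $C^1$. So \eqref{commute} and \eqref{expansion} give
$$[a_k,b_k]=\eps_k\bigl([Z_k,\dot y_k]+[y_k,\dot Z_k]\bigr)
-\eps_k^2[Z_k,\dot Z_k]+O(\eps_k^2\sigma_k).$$
Dividing by $\eps_k\sigma_k$ and taking the limit, we obtain
\begin{equation}\label{second-order}
[Z,\dot x]+[x,\dot Z]-\beta[Z,\dot Z]=\mathrm{const}.
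\end{equation}

Choose basis vectors $z_1,z_2$ for which the functions
$m_i(t)=\langle z_i,y(t)\rangle$ are linearly independent. Then
$m_1\dot m_2-m_2\dot m_1$ is a nonzero constant. For arbitrary basis vectors
$X_1,X_2$, let $j$ be the index of the pair \eqref{mixed}. Since $y(t)$ is
central and $f$ is invariant, $\nabla f(y(t))$ is central. So on $I_j$, formula
\eqref{Z} gives
$$Z^\fs=\psi_j(\tau)\,u,\qquad u=2m_1\Ad(g^{-1})X_1+2m_2X_2 ,$$
and \eqref{second-order} becomes
$$\psi_j'(\tau)\,\dot\tau\,[x,u]+\psi_j(\tau)\bigl([u,\dot x]+[x,\dot u]\bigr)
-\beta\,\psi_j(\tau)^2[u,\dot u]=\mathrm{const}.$$
By Lemma \ref{lem-analytic} and analyticity, we have $\beta[u,\dot u]=0$ and
$[x,u]=0$, for all $t$ and all choices of $X_1,X_2$.

For suitable $X_1,X_2$, the bracket
$$[u,\dot u]=4(m_1\dot m_2-m_2\dot m_1)\,[\Ad(g^{-1})X_1,X_2]$$
is nonzero. So $\beta=0$.

At a zero $t_1$ of $m_1$, we have $m_2(t_1)\neq0$. Hence $x(t_1)\in\fs$ commutes
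with every $X_2$, so $x(t_1)=0$. In the same way, $x(t_2)=0$ at a zero $t_2$ of
$m_2$. Since $t_1-t_2\notin\pi\mathbb Z$, we get $a_0=b_0=0$. This contradicts
\eqref{normalization} and proves (2). \qed
\smallskip

In particular, there are complete reversible metrics with $K\geq0$ and (FP) on
$S^2\times S^2$, on $\RR P^2\times\RR P^2$, on $S^2\times\RR$, and on
$S^3\times T^k$ for every $k$. So neither the Bonnet--Myers theorem nor Synge's
theorem extends to this curvature condition. We have not determined whether a Lie
group whose Lie algebra is not compact can carry a left invariant metric with
$K\geq0$ and (FP).

\end{document}
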